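\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Rogue waves without modulation instability in a long wave-short wave model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all plane waves of Newell's long wave-short wave model that carry a
rational rogue wave. Baseband modulation instability is sufficient, but it is not
necessary. Rogue waves also exist on every nonzero background with zero wavenumber,
and on the zero background for one sign of the nonlinearity, although these states are
spectrally stable. They exist on one further family of backgrounds, which lies on the
instability threshold, and nowhere else. The new rogue waves form four hierarchies of
determinant solutions, whose regularity and decay are proved. The nonexistence proof
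applies to every rational solution and rests on the motion of its poles.

PACS number(s): 05.45.Yv, 02.30.Ik, 02.30.Jr
\end{abstract}
\maketitle

\section{Introduction}

A rogue wave (RW) rises out of a quiet background and then returns to it. The standard
model is Peregrine's rational solution of the nonlinear Schr\"odinger equation
\cite{peregrine}, which is the first member of a hierarchy that can be built by Darboux
or bilinear methods \cite{gll,oy}.

RWs are usually attributed to modulation instability (MI). Baronio et al.\
\cite{bar14,bar15} found in several integrable systems that rational RWs appear exactly
when the unstable band reaches zero frequency. This is called baseband MI. The same
correspondence was recently established for the explicit RW of the massive Thirring model
\cite{zp}. Liu, Sun and Malomed \cite{lsm} showed that an instability with nonzero gain
at zero wavenumber also produces RWs. In all of these cases the background is unstable.
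RWs on a zero background are known in two space dimensions \cite{ds}, and as
non-rational limits of infinite order \cite{blm}.

Following Benney's theory of resonance between a long wave (LW) and a short wave (SW)
\cite{benney}, Newell \cite{newell} introduced an integrable model for this interaction.
Its Darboux transformation \cite{ll}, solitons and breathers \cite{cfmo}, vector
extension \cite{lg}, stability spectra and travelling waves \cite{ch21,ch22}, and long-time
asymptotics \cite{wy} have been studied. The work closest to ours is that of Chen, Chen,
Feng and Maruno \cite{ccfm}. They constructed RWs of arbitrary order on a zero LW level,
and found that the parameter range of their formula agrees with that of baseband MI. This
is a statement about one family of solutions. It leaves open whether other RWs exist
outside that range.

Here we answer this question for all plane waves, with an arbitrary LW level. The baseband
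criterion turns out to be false for this model, and we prove the criterion that replaces
it. In Sec.~II we give a determinant formula that remains valid at real spectral points.
In Sec.~III it yields four hierarchies of RWs, three of them on spectrally stable
backgrounds. To our knowledge these solutions are new. In Sec.~IV we state the exact
existence criterion, and Sec.~V is a summary. The proofs are in the Appendix.

\section{High-order solution in the determinant form}

In the gauge used in \cite{ccfm}, the long wave-short wave (LWSW) model reads
\begin{equation}\label{lwsw}
\ii S_t+S_{xx}-2\ii LS_x=0,\qquad L_t=-2\sigma(|S|^2)_x,\qquad \sigma=\pm1,
\end{equation}
with a complex SW envelope $S$ and a real LW amplitude $L$. Its plane waves are
\begin{equation}\label{pw}
S_0=\rho\, e^{\ii(\alpha\xi-\alpha^2t)},\qquad L=b,\qquad \xi=x+2bt,
\end{equation}
where $\rho\ge0$ and $\alpha,b$ are real. A \emph{rational RW on the background}
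$(\rho,\alpha,b)$ is a smooth solution of (\ref{lwsw}) on $\mathbb R^2$ such that
$s=e^{-\ii(\alpha\xi-\alpha^2t)}S$ and $L$ are rational in $(x,t)$, $L\not\equiv b$, and
\begin{equation}\label{bc}
|S|\to\rho,\qquad L\to b\qquad\text{as } x^2+t^2\to\infty .
\end{equation}

The linear problem attached to (\ref{pw}) is
\begin{equation}\label{lax}
\psi_t=\ii\psi_{xx}+2b\psi_x,\quad \chi_x=\bar S_0\psi_x,\quad
\chi_t=\bar S_0(\psi_t-\alpha\psi_x),\quad
\psi_{xx}-2\ii b\psi_x+2\sigma S_0\chi=\mu\psi .
\end{equation}
It has the exponential solutions
\begin{equation}\label{exp}
\psi=E(p)=e^{p\xi+\ii p^2t},\qquad \chi=\frac{p\,\bar S_0}{p-\ii\alpha}\,\psi,\qquad
\mu=Q(p)=p^2-2\ii bp+\frac{2\sigma\rho^2p}{p-\ii\alpha}.
\end{equation}
For a holomorphic function $F$ we write $F^*(y)=\overline{F(\bar y)}$.

\textbf{Theorem 2.1}
Let $(\psi,\chi,\mu)$ solve (\ref{lax}) and depend holomorphically on $y$ near $0$, with
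$\mu'(0)\ne0$. Assume either that $\mu(0)$ is not real, or that $\mu^*=\mu$ and
\begin{equation}\label{null}
\psi_x^*\psi_x+2\sigma\chi^*\chi=\mu\,\psi^*\psi\qquad\text{at } x=t=0 .
\end{equation}
Expand $\psi=\sum\psi_ky^k$, $\chi=\sum\chi_ky^k$ and
\begin{equation}\label{ker}
\frac{\psi_x^*(y')\psi_x(y)+2\sigma\chi^*(y')\chi(y)-\mu(y)\psi^*(y')\psi(y)}
{\mu^*(y')-\mu(y)}=\sum_{j,k\ge0}M_{jk}\,y'^jy^k .
\end{equation}
For $N\ge1$ put $\Psi=(\psi_0,\dots,\psi_{N-1})$, $X=(\chi_0,\dots,\chi_{N-1})$ and
$M=(M_{jk})_{0\le j,k<N}$. Then
\begin{equation}\label{sol}
S=\frac{1}{\det M}\begin{vmatrix}M&S_0\Psi^\dagger-X^\dagger\\ \Psi&S_0\end{vmatrix},
\qquad L=b-2\,\partial_x\arg\det M
\end{equation}
solve (\ref{lwsw}) wherever $\det M\ne0$, and
\begin{equation}\label{mod}
\sigma(|S|^2-\rho^2)=\partial_t\arg\det M .
\end{equation}

This is a binary Darboux transformation of the generalized kind used in \cite{gll,cm}.
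The RWs of \cite{ccfm} are attached to a critical point of $Q$ off the imaginary axis,
where $\mu(0)$ is not real. The new solutions come from real $\mu(0)$ and the constraint
(\ref{null}).

\section{Dynamics of rogue wave solutions}

Define polynomials $H_d(\xi,t)$ by $E(p)=\sum H_dp^d$, so that $H_0=1$, $H_1=\xi$ and
$H_2=\xi^2/2+\ii t$. Let $A(y)$ and $B(y)$ be holomorphic near $0$. We use four families
of solutions of (\ref{lax}), each of which is checked by substitution. The last equation in
each family is the constraint (\ref{null}).

(I) For $\alpha=0$, $\rho>0$, $b\neq0$, take $\mu=2\sigma\rho^2+y(2b-y)$ and
\begin{gather}
\psi=A+\sum_{k\ge0}(\ii y)^kH_{k+1},\qquad
\chi=\rho\psi+\frac{(2b-y)(yA+\ii)}{2\sigma\rho},\nonumber\\
yAA^*-\ii(A-A^*)=-\frac{2\rho^2+\sigma(2b-y)^2}{(2b-y)\,[2\rho^2+\sigma y(2b-y)]}.\label{I}
\end{gather}

(II) For $\alpha=b=0$, $\rho>0$, take $\mu=2\sigma\rho^2+y$ and
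\begin{equation}\label{II}
\psi=A+\sum_{k\ge0}y^k(H_{2k+2}+BH_{2k+1}),\quad \chi=\rho\psi+\frac{yA-1}{2\sigma\rho},\quad
A+A^*-yAA^*=\frac{\sigma+2\rho^2BB^*}{2\rho^2+\sigma y}.
\end{equation}

(III) For $\sigma=-1$, $\alpha=b=\rho=0$, take $\mu=y$ and
\begin{equation}\label{III}
\psi=\sum_{k\ge0}y^k(H_{2k+1}+AH_{2k}),\qquad \chi=B,\qquad 2BB^*=1-yAA^* .
\end{equation}

(IV) For $\sigma=-1$, $\alpha=-2b$, $\rho^2=2b^2>0$, one has $Q=p^3/(p+2\ii b)$. Take
$\mu=y$ and
\begin{equation}\label{IV}
\psi=\oint_{|p|=|b|}\frac{(yB+p+Ap^2)E(p)}{p^3-y(p+2\ii b)}\frac{dp}{2\pi\ii},\quad
\chi=\frac{\psi_{xx}-2\ii b\psi_x-y\psi}{2S_0},\quad
yBB^*+2\ii b(B-B^*)+4b^2AA^*=0 .
\end{equation}

The constraints are solved for real $y$ by the implicit function theorem. The free data
are $\re A$ in (I), $\im A$ and $B$ in (II), $A$ and $\arg B$ in (III), and $A$ and
$\re B$ in (IV). In each family $\psi_k$ is a nonzero multiple of $H_{d_k}$ plus a
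combination of lower $H_d$, where
\begin{equation}\label{deg}
d_k=k+1,\qquad 2k+2,\qquad 2k+1,\qquad 3k+1
\end{equation}
in (I), (II), (III), (IV) respectively.

\subsection{Fundamental rogue waves}

Take $N=1$. Family (II) with $\sigma=\rho=1$ and $B=0$ contains the solution
\begin{equation}\label{ex1}
S=1-\frac{4(1+2x^2+4\ii t)}{(1+2x^2)^2+16t^2+8\ii t(1-2x^2)},\qquad
L=-2\,\partial_x\arctan\frac{8t(1-2x^2)}{(1+2x^2)^2+16t^2}.
\end{equation}
It is smooth, tends to $(1,0)$ in every direction, and has $|S(0,0)|=3$, like the Peregrine
wave. Its background, however, has no MI at any frequency (Sec.~IV). Every Sobolev norm of
$(S-1,L)$ is $O(|t|^{-1/4})$ as $t\to\pm\infty$. Thus this spectrally stable state is
nonlinearly unstable.

In the other three families, after a translation,
\begin{equation}\label{M1}
\psi_0=\xi+\ii\eta,\qquad M=\tfrac12(\xi^2+\eta^2)-\ii(t+\eta\xi),\qquad \eta=\im A(0).
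\end{equation}
The solution is regular exactly when $\eta\ne0$. The SW is
\begin{equation}\label{ex2}
\text{(I)}\ \ S=\rho-\frac{\ii\sigma b\,\psi_0}{\rho M},\qquad
\text{(III)}\ \ S=\frac{\psi_0}{\sqrt2\,M},\qquad
\text{(IV)}\ \ S=S_0\,\frac{\ii\psi_0/(2b)-\bar M}{M},
\end{equation}
up to a constant phase in (III). In (I) the constraint fixes
$\eta=-(\rho^2+2\sigma b^2)/(4b\rho^2)$. In (III) and (IV), $\eta$ is free. The RW (III)
emerges from the state $S=L=0$ and reaches $|S(0,0)|=\sqrt2/|\eta|$, which can be any
positive number.

\subsection{High-order rogue waves}

\textbf{Theorem 3.1}
Let $N\ge1$. In families (I)--(IV), $\det M$ is a polynomial whose degree in $\xi$ is
$N(N+1)$, $2N(N+1)$, $2N^2$ and $N(3N-1)$ respectively. The solution (\ref{sol}) has
$L\not\equiv b$, is smooth outside a compact set, and satisfies
\begin{equation}\label{decay}
|L-b|+\bigl||S|^2-\rho^2\bigr|=O\bigl((\xi^4+t^2)^{-1/4}\bigr).
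\end{equation}
(i) If $\sigma=1$, it is a rational RW for every choice of the free data.\\
(ii) If $\sigma=-1$, the free data can be chosen so that it is a rational RW. In family (I)
with $\rho^2=2b^2$ this is asserted only for $N=2$; there $N=1$ is singular.

These RWs spread over a region $|\xi|\lesssim|t|^{1/2}$ as they decay. In this respect
they differ from the RWs of \cite{ccfm}, whose far field scales with $|x|\sim|t|$.

\section{Modulation instability}

Linearizing (\ref{lwsw}) about (\ref{pw}), with perturbations proportional to
$e^{\ii\Omega(x-ct)}$, gives
\begin{equation}\label{disp}
c\,\bigl[(c+2b-2\alpha)^2-\Omega^2\bigr]+8\sigma\alpha\rho^2=0 ,
\end{equation}
in agreement with \cite{ccfm}. At $\Omega=0$, and with $v=c+2b$, the left side becomes
\begin{equation}\label{cubic}
C(v)=(v-2b)(v-2\alpha)^2+8\sigma\alpha\rho^2 .
\end{equation}
As in \cite{ccfm}, we speak of baseband MI when this cubic has a non-real root. This
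happens exactly when
\begin{equation}\label{Delta}
\Delta=\sigma\alpha\rho^2\,\bigl[27\sigma\alpha\rho^2+4(\alpha-b)^3\bigr]>0 .
\end{equation}

\textbf{Theorem 4.1}
The LWSW model (\ref{lwsw}) has a rational RW on the background $(\rho,\alpha,b)$ if and
only if one of the following holds:

(a) $\Delta>0$;

(b) $\alpha=0$ and $\rho>0$;

(c) $\sigma=-1$ and $\alpha=b=\rho=0$;

(d) $\sigma=-1$, $\alpha=-2b$ and $\rho^2=2b^2>0$.

\noindent
Equivalently, for $\rho>0$, a rational RW exists if and only if $C$ has a non-real root or
a multiple root at $v=0$.

In cases (b) and (c) the roots of (\ref{disp}) are $c=0$ and $c=-2b\pm\Omega$. They are
real for every $\Omega$, so there is no baseband, passband or zero-wavenumber instability.

Case (d) lies on the threshold $\Delta=0$, $\alpha\rho\ne0$. On this threshold the double
root splits as $c=\frac23(\alpha-b)\pm\ii\Omega/\sqrt3+O(\Omega^2)$. An unstable band
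therefore reaches $\Omega=0$, with gain of order $\Omega^2$. Yet only the backgrounds (d)
on the threshold carry rational RWs. If baseband MI is understood to include this weaker
gain, the criterion fails in both directions.

For $b=0$, the setting of \cite{ccfm}, the result is as follows. For $\sigma=1$, rational
RWs exist exactly when $\rho>0$. For $\sigma=-1$, they exist exactly when
$4\alpha^2<27\rho^2$ or $\alpha=\rho=0$. These ranges include $\alpha=0$, where the formula
of \cite{ccfm} degenerates. They also include $\sigma=-1$, $2\alpha^2=\rho^2$, which is
excluded there. In that case the first-order solution is singular, but there are regular
solutions of second order.

\section{Conclusion}

We have found the exact set of plane waves of the LWSW model that carry rational RWs. It
consists of the baseband unstable backgrounds and three exceptional classes, two of which
are spectrally stable. On the exceptional backgrounds we constructed four hierarchies of
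RWs. Linear instability is therefore not a prerequisite for RWs in this model.

Theorem 4.1 classifies backgrounds and concerns rational solutions only. We have not shown
that (I)--(IV) contain all RWs on the exceptional backgrounds, nor have we treated
regularity for $N\ge3$ in family (I) with $\sigma=-1$, $\rho^2=2b^2$.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}

\subsection*{A. Proof of Theorem 2.1}

Let $\mathcal N$ be the numerator in (\ref{ker}). By (\ref{lax}),
$\psi_{xx}=\mu\psi+2\ii b\psi_x-2\sigma S_0\chi$ and $\psi_t=\ii(\mu\psi-2\sigma S_0\chi)$.
Differentiation gives
\[
\mathcal N_x=[\mu^*(y')-\mu(y)]\,\psi^*\psi_x,\qquad
\mathcal N_t=[\mu^*(y')-\mu(y)]\,(\psi^*\psi_t-\ii\psi_x^*\psi_x),
\]
where starred factors are evaluated at $y'$. Hence (\ref{null}) holds at all $(x,t)$, and
(\ref{ker}) is holomorphic at $y'=y=0$ under either hypothesis. Let $\Lambda$ be the upper
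triangular matrix that represents multiplication by $\mu(y)$ on rows of Taylor coefficients.
Taking coefficients, we get
\begin{gather}
M_x=\Psi^\dagger\Psi_x,\qquad M_t=\Psi^\dagger\Psi_t-\ii\Psi_x^\dagger\Psi_x,\qquad
-\ii\Psi_t+2\sigma S_0X=\Psi\Lambda,\label{A1}\\
M+M^\dagger=\Psi^\dagger\Psi,\qquad
\Lambda^\dagger M+M^\dagger\Lambda=\Psi_x^\dagger\Psi_x+2\sigma X^\dagger X .\label{A2}
\end{gather}
The identities (\ref{A2}) follow directly from (\ref{ker}) and its adjoint.

Put $W=\Psi M^{-1}$ and $\gamma=1-W\Psi^\dagger=\det(-M^\dagger)/\det M$. Then $|\gamma|=1$,
$L=b-\ii\gamma_x/\gamma$, and
\begin{equation}\label{A3}
W_x=\gamma\Psi_xM^{-1},\quad \gamma_x=-\gamma\Psi_xM^{-1}\Psi^\dagger-W\Psi_x^\dagger,\quad
W^\dagger=-\bar\gamma M^{-1}\Psi^\dagger,\quad W^\dagger W=M^{-1}+(M^{-1})^\dagger .
\end{equation}

\emph{Lemma 1} Let $u_t=\ii u_{xx}+2bu_x$, and let the column $Z$ satisfy
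$Z_x=\Psi^\dagger u_x$ and $Z_t=\Psi^\dagger u_t-\ii\Psi_x^\dagger u_x$. Then
$\tilde u=u-WZ$ satisfies $\tilde u_t=\ii\tilde u_{xx}+2L\tilde u_x$. In particular
($u=0$), the entries of $W$ satisfy this equation.

\emph{Proof.} Put $u_1=u_x-\Psi_xM^{-1}Z$ and $u_2=u_{xx}-\Psi_{xx}M^{-1}Z$. By (\ref{A1}),
\[
\tilde u_x=\gamma u_1,\qquad u_{1,x}=u_2-(\Psi_xM^{-1}\Psi^\dagger)u_1,\qquad
\tilde u_t=\gamma(\ii u_2+2bu_1)+\ii(W\Psi_x^\dagger)u_1 .
\]
With (\ref{A3}) this gives
$\tilde u_t-\ii\tilde u_{xx}=(2b\gamma-2\ii\gamma_x)u_1=2L\tilde u_x$. $\square$

The choice $u=S_0$, $Z=S_0\Psi^\dagger-X^\dagger$ gives $\tilde u=S$ and proves the first
equation of (\ref{lwsw}). Since $S=\gamma S_0+WX^\dagger$, (\ref{A3}) yields
\[
|S|^2-\rho^2=2\re\bigl(XM^{-1}X^\dagger-S_0XM^{-1}\Psi^\dagger\bigr).
\]
On the other hand, (\ref{A1}) gives
\[
\partial_t\arg\det M=\im\operatorname{tr}(M^{-1}M_t)
=\re\bigl(\Psi\Lambda M^{-1}\Psi^\dagger-\Psi_xM^{-1}\Psi_x^\dagger
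-2\sigma S_0XM^{-1}\Psi^\dagger\bigr).
\]
By (\ref{A2}),
$\Psi_x^\dagger\Psi_x+2\sigma X^\dagger X=\Lambda^\dagger M-M\Lambda+\Psi^\dagger\Psi\Lambda$.
Multiply by $M^{-1}$ and take the real part of the trace:
\[
\re\bigl(\Psi\Lambda M^{-1}\Psi^\dagger-\Psi_xM^{-1}\Psi_x^\dagger\bigr)
=2\sigma\re\bigl(XM^{-1}X^\dagger\bigr).
\]
These three formulas prove (\ref{mod}), and the $x$-derivative of (\ref{mod}) is the second
equation of (\ref{lwsw}). $\square$

Two consequences will be used below. First, $w^\dagger(M+M^\dagger)w=|\Psi w|^2$, so at a
real point
\begin{equation}\label{A4}
Mw=0\ \Longrightarrow\ \Psi w=0\ \text{ and }\ M^\dagger w=0 .
\end{equation}
In particular $\ker M=\ker M^\dagger$.

Second, $L\not\equiv b$ whenever $\det M$ has complex zeros in $x$ for generic $t$. Indeed,
if $L\equiv b$ then $W_t=\ii W_{xx}+2bW_x$. So $W$ has no poles in $x$ for generic $t$,
because $W_{xx}$ would be more singular than the other terms. By (\ref{A3}),
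$(M^{-1})_x=W^\dagger W_x$, so $M^{-1}$ has no poles either.

\subsection*{B. Proof of Theorem 3.1}

\emph{Degree and decay.} We use the variables $(\xi,t)$, with weights $1$ and $2$. In these
variables $M_\xi=\Psi^\dagger\Psi_\xi$ and
$M_t=\ii\Psi^\dagger\Psi_{\xi\xi}-\ii\Psi_\xi^\dagger\Psi_\xi$. After a constant rescaling of
the $\psi_k$, the part of $M_{jk}$ of highest weight $d_j+d_k$ is $M^0_{jk}$, where $M^0$
satisfies these equations with $\Psi^0=(H_{d_0},\dots,H_{d_{N-1}})$. Also
$M^0+M^{0\dagger}=\Psi^{0\dagger}\Psi^0$, so (\ref{A4}) applies to $M^0$. We claim that
$\det M^0\ne0$ at all real $(\xi,t)\ne(0,0)$.

At $t=0$ we have $M^0_{jk}=d_k\,\xi^{d_j+d_k}/[(d_j+d_k)\,d_j!\,d_k!]$, and Cauchy's
determinant is nonzero. For $t\ne0$, let $D=\operatorname{diag}(d_k)$. Euler's identities
$\xi M^0_\xi+2tM^0_t=DM^0+M^0D$ and $\xi\Psi^0_\xi+2t\Psi^0_t=\Psi^0D$ give
\[
M^{0\dagger}D-DM^0=2\ii t\,\Psi_\xi^{0\dagger}\Psi^0_\xi .
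\]
Suppose that $M^0w=0$. Pairing this identity with $w$ on both sides gives $\Psi^0_\xi w=0$,
and then $M^{0\dagger}Dw=0$. So the kernel is $D$-invariant, and if it is nonzero it
contains a coordinate vector. Then $H_d=H_{d-1}=0$ at that point for some $d\ge1$. The
recurrence $dH_d=\xi H_{d-1}+2\ii tH_{d-2}$ forces $H_0=0$, which is false. The claim
follows.

Hence $\det M$ has degree $n=2\sum d_k$ in $\xi$, and $|\det M|$ is comparable to
$(\xi^4+t^2)^{n/4}$ outside a compact set. Differentiation lowers the weight, so
(\ref{sol}) and (\ref{mod}) give (\ref{decay}). Since $n>0$, we have $L\not\equiv b$.

\emph{Regularity for $\sigma=1$.} The use of a Lyapunov identity here is modelled on
\cite{cm}. If $Mw=0$, the second identity of (\ref{A2}) gives $\Psi_xw=Xw=0$, and then
$M^\dagger\Lambda w=0$. So $\ker M$ is $\Lambda$-invariant. If it is nonzero, it contains
$(1,0,\dots,0)^T$, which spans the eigenvectors of $\Lambda$. Then $\psi_0$, $\psi_{0,x}$ and
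$\chi_0$ vanish at one point, and hence everywhere by (\ref{lax}). This contradicts
(\ref{deg}).

\emph{Free shifts.} For every $q\ge1$ there is a real parameter $\epsilon$ with the
following effect. It leaves $\psi_k,\chi_k$ unchanged for $k<q$, it leaves $M_{jk}$
unchanged for $j+k<q-1$, and it adds an arbitrary common imaginary constant to the $M_{jk}$
with $j+k=q-1$.

To see this, add $\epsilon y^q$ to $\re A$ in (I), to $\im A$ in (II), or to $\arg B$ in
(III), or add $\epsilon y^{q-1}$ to $\re B$ in (IV). The change $(\delta\psi,\delta\chi)$ of
$(\psi_q,\chi_q)$ satisfies
\[
\overline{\delta\psi_x}\,\psi_{0,x}+2\sigma\overline{\delta\chi}\,\chi_0
-\mu(0)\overline{\delta\psi}\,\psi_0=\ii\kappa\epsilon ,
\]
with $\kappa=2b$, $1$, $1$, $b/\rho^2$ respectively. The left side is constant and can be
evaluated at the origin. Thus $\mathcal N$ first changes in degree $q$, by
$\ii\kappa\epsilon(y'^q-y^q)$. Division by $\mu(y')-\mu(y)$ gives the assertion.

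\emph{Regularity for $\sigma=-1$.} Write $M_N$ for $M$, and let $G_N$ be the determinant of
$M_N$ with its last row replaced by $\Psi$. By (\ref{A4}), every real zero of $\det M_N$ is
a zero of $G_N$. We first exclude family (I) with $\rho^2=2b^2$. We show by induction that
the data can be chosen so that $\det M_N$ has no real zeros and $G_N$ has only finitely many.

For $N=1$ we make $G_1=\psi_0$ free of zeros. In (I), (III) and (IV) this means
$\im A(0)\ne0$. In (II) take $B(0)=\ii\eta$ with $2\rho^2\eta^2>1$, so that $\re\psi_0>0$.

Let $N\ge2$. The shifts with $q=2N-2$ and $q=2N-1$ do not change $\Psi$, $M_{N-1}$ or
$G_{N-1}$. The first replaces $G_N$ by $G_N-\ii h'G_{N-1}$. The second keeps $G_N$ and adds
$\ii h''\det M_{N-1}$ to $\det M_N$. Here $h'$ and $h''$ are arbitrary real numbers. We show
below that
\begin{equation}\label{A5}
\re\bigl(G_N\bar G_{N-1}\bigr)\not\equiv0 .
\end{equation}
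The zero set of this polynomial then has dimension at most one, and it contains the real
zeros of $G_N-\ii h'G_{N-1}$. Apart from the finitely many zeros of $G_{N-1}$, these zeros
form a fibre of the function $G_N/(\ii G_{N-1})$ on that set. A semialgebraic function on a
set of dimension at most one has only finitely many infinite fibres. So we can choose $h'$
such that $G_N$ has finitely many real zeros. We then choose $h''$ so that $\det M_N\ne0$ at
each of them. This completes the induction.

Suppose that (\ref{A5}) fails, so that $G_N/G_{N-1}=\ii r$ with $r$ real. Put
$u=G_{N-1}/\det M_{N-1}$. By Cramer's rule and Lemma~1, applied at order $N-1$, the functions
$u$ and $\ii ru=G_N/\det M_{N-1}$ solve the same equation $u_t=\ii u_{xx}+2Lu_x$. It follows
that $r_t=\ii r_{xx}+2\ii r_xu_x/u+2Lr_x$, whose imaginary part is $(|u|^2r_x)_x=0$. At $t=0$
the leading coefficients of $G_N$ and $G_{N-1}$ are nonzero Cauchy determinants. Hence $u$
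has degree $-d_{N-2}$ in $\xi$, and $r$ has degree $d_{N-1}+d_{N-2}$. So $|u|^2r_x$ has
degree $d_{N-1}-d_{N-2}-1$. In (II)--(IV) this is positive, a contradiction.

In (I) we need one more order at $t=0$. The only terms of relative size $1/\xi$ in the
matrix defining $G_N$ come from $\psi_0=\xi+A(0)$. The term $\overline{A(0)}\,\Psi$ in the
row $j=0$ is removed by subtracting a multiple of the last row. Up to scaling and reordering,
what remains is the Hilbert matrix $(1/(j+k+1))_{0\le j,k<N}$, with its corner entry
multiplied by $1+A(0)/\xi$ and errors $O(\xi^{-2})$. The corner entry of the inverse Hilbert
matrix is $N^2$. Therefore
\[
G_N/G_{N-1}=\text{const}\cdot\xi^{2N-1}\bigl[1+(2N-1)A(0)/\xi+O(\xi^{-2})\bigr].
\]
This cannot be purely imaginary for all real $\xi$, because $\im A(0)\ne0$.

\emph{Family (I) with $\sigma=-1$, $\rho^2=2b^2$.} Take $N=2$ and $\re A=O(y^2)$. Then
(\ref{I}) gives $A=-\ii\beta y+O(y^2)$ with $\beta=1/(4b^2)$, and
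\[
\psi_0=\xi,\quad \psi_1=-t+\ii(\xi^2/2-\beta),\quad M_{00}=\xi^2/2-\ii(t-t_0),\quad
M_{01}=\ii\xi^3/3+m,
\]
with constants $t_0\in\mathbb R$ and $m\in\mathbb C$. The shift $q=2$ makes $\im m$
arbitrary. The function $\re G_2=-\beta(t-t_0)-t_0\xi^2/2-\xi\re m$ vanishes on a graph over
the $\xi$-axis. On this graph $\im G_2$ is a fixed polynomial in $\xi$ minus $\xi\im m$. So we
can choose $m\ne0$ such that $G_2$ has finitely many real zeros. At the only zero $(0,t_0)$ of
$M_{00}$ we have $\det M_2=|m|^2\ne0$. At the other zeros of $G_2$, a shift with $q=3$ makes
$\det M_2\ne0$. $\square$

\subsection*{C. Proof of Theorem 4.1: existence}

Cases (b)--(d) follow from Theorem 3.1. Let $\Delta>0$. Since
$Q'(\ii v/2)=\ii C(v)/(v-2\alpha)^2$, a non-real root $v$ of $C$ gives a simple critical
point $\zeta=\ii v/2$ of $Q$. We choose it with $\re\zeta>0$. The other two critical points
are $-\bar\zeta$ and an imaginary point $p_3$. The value $Q(\zeta)$ is not real, since
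otherwise the rational function $Q$ of degree three would take it doubly at both $\zeta$ and
$-\bar\zeta$.

Define $p(\tau)$ by $Q(p)=Q(\zeta)+\tau^2$ and $p(0)=\zeta$. Put $y=\tau^2$ and
$g=1+g_1\tau+g_3\tau^3$. Let $(\psi,\chi)$ be the odd part in $\tau$ of $g$ times the solution
(\ref{exp}), divided by $\tau$. Then $\psi_k=P_kE(\zeta)$, where $P_k$ is a polynomial whose
part of top total degree is a nonzero multiple of $(\xi-vt)^{2k+1}$. The entries of $M$ are
polynomials times $|E(\zeta)|^2$, so $M=\int_{-\infty}^x\Psi^\dagger\Psi_x\,dx$. We need only
$N\le2$.

Taylor expansion under the integral gives $M=|E(\zeta)|^2P^\dagger\Gamma P$. Here
$P_{lk}=\partial_\xi^lP_k$, and $\Gamma$ is a constant matrix whose leading minors of orders
one and two are $\zeta/(2\re\zeta)$ and $\zeta^2/(2\re\zeta)^4$. By the Cauchy--Binet formula,
\[
\det M=|E(\zeta)|^{2N}\bigl(\text{const}\cdot|\xi-vt|^{N(N+1)}
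+\text{terms of lower total degree}\bigr),
\]
with a nonzero constant. As $v$ is not real, (\ref{bc}) holds, and $L\not\equiv b$. It remains
to exclude real zeros of $\det M$.

If $\im\zeta\ne0$, take $N=1$. At a zero of $\psi_0$ we have
$\im M=\im\zeta\int_{-\infty}^x|\psi_0|^2dx\ne0$. By (\ref{A4}) the solution is regular.

If $\zeta>0$, take $N=2$. Fix a real point $(x_0,t_0)$ and put $r=2\zeta(x-x_0)$. At $t=t_0$
the span of $\psi_0,\psi_1$ is
\[
e^{r/2}\operatorname{span}\{\,r+c,\ \ r^3/6+(c-\delta)r^2/2+c'\,\},\qquad
\delta=\frac{2\zeta Q'''(\zeta)}{3Q''(\zeta)}
=\frac43\Bigl(\frac12+\frac{\zeta}{\zeta-p_3}-\frac{2\zeta}{\zeta-\ii\alpha}\Bigr).
\]
The value of $\delta$ follows from $[Q(\partial_x)-Q(\zeta)]\psi_1=\psi_0$. Note that
$\re\delta>-2$. The pairs $(c,c')$ and $(g_1,g_3)$ determine each other polynomially, with
coefficients polynomial in $(x_0,t_0)$.

If $\det M(x_0,t_0)=0$, then by (\ref{A4}) some $u\ne0$ in this span vanishes at $r=0$ and
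satisfies $\int_{-\infty}^0\bar\phi\,u_r\,dr=0$ for all $\phi$ in the span. If $u$ is a
multiple of $\psi_0$, then $c=0$ and these conditions allow at most one value of $c'$.
Otherwise we may take $u=(r^3/6+ar^2/2+\beta r)e^{r/2}$, with $c=a+\delta$ and $c'=-\beta c$.
The condition for $\phi=\psi_0$, and the imaginary part of the condition for $\phi=u$, are
\[
\bar c\,(a-\beta-1)+2-a=0,\qquad 2\im\beta-2\im a-\im(\bar a\beta)=0 .
\]
Since $\delta\ne-2$, the first equation forces $c\neq0$ and determines $\beta$. The second
then becomes
\[
|2-a|^2\im(a+\delta)=|a+\delta|^2\im a ,
\]
which holds identically in $a$ only if $\delta=-2$. So the parameters that give a singularity
at $(x_0,t_0)$ form a semialgebraic set of real dimension at most one. Their union over all
$(x_0,t_0)$ has dimension at most three. Any $(g_1,g_3)\in\mathbb C^2$ outside this union
gives a rational RW. $\square$

\subsection*{D. Proof of Theorem 4.1: nonexistence}

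Let $(S,L)$ be a rational RW with $\Delta\le0$. We show that (b), (c) or (d) holds. Studying
rational solutions through their poles goes back to \cite{amm}. For real $t$ we continue all
functions meromorphically in $x$, and write $S^*(x)=\overline{S(\bar x)}$. Then
\[
S_t=\ii S_{xx}+2LS_x,\qquad S^*_t=-\ii S^*_{xx}+2LS^*_x,\qquad L_t=-2\sigma(SS^*)_x .
\]
We have $S\not\equiv0$, since otherwise $L_t=0$ and $L\equiv b$. Outside a finite set of times
the poles are distinct algebraic functions $x_j(t)$ with constant orders. We call a pole fixed
if $x_j$ is constant, and moving otherwise.

\emph{Step 1: local structure.} Suppose that $S$ has a pole of order $m$ at $x_j$. The first
equation forces $L$ to have a simple pole there, with residue $\ii(m+1)/2$. The second then
shows that $S^*$ is regular there, and is either nonzero or has a zero of order $m+2$. If the
pole moves, $L_t$ has a double pole, so $SS^*$ has a simple pole and $m=1$. The next order of
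the first equation gives $\dot x_j=-2L_j$, where $L_j$ is the constant term of the Laurent
series of $L$ at $x_j$. Poles of $S^*$ are treated by conjugation.

At a pole of $L$ where $S$ and $S^*$ are both regular, $L_t$ is regular. Such a pole is
therefore fixed. In all cases the principal part of $L$ at a fixed pole is independent of $t$.
Hence
\begin{equation}\label{A6}
L=b+\ell(x)+\sum_j\frac{\ii e_j}{x-x_j},\qquad
\dot x_j=-2b-2\ell(x_j)-2\ii\sum_{k\ne j}\frac{e_k}{x_j-x_k}.
\end{equation}
The sums run over the moving poles, with $e_j=1$ for poles of $S$ and $e_j=-1$ for poles of
$S^*$. The function $\ell$ is rational and vanishes at infinity.

\emph{Step 2: there are no fixed poles.} Let $J$ be a nonempty set of moving poles, and put
$e_J=\sum_{j\in J}e_j$. Let $F_j$ be the right side of the equation for $\dot x_j$ with the
terms $k\in J$ omitted. For any function $x_*(t)$,
\begin{equation}\label{A7}
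\frac12\frac{d}{dt}\sum_{j\in J}e_j(x_j-x_*)^2
=\ii\bigl(|J|-e_J^2\bigr)+\sum_{j\in J}e_j(x_j-x_*)(F_j-\dot x_*).
\end{equation}
For large $t$ the $x_j$ are convergent Puiseux series in $1/t$. If such a series tends to zero,
so does its derivative.

Let $t\to\infty$ at fixed real $x$ in (\ref{A6}). By (\ref{bc}), $\ell$ must cancel the limit of
the sum. Thus $\ell=-\sum\ii e_J/(x-x_*)$, summed over the finite limits $x_*$ of moving poles,
where $J$ is the set of poles tending to $x_*$. If there is such a limit, then
$F_j=2\ii e_J/(x_j-x_*)+O(1)$ for $j\in J$. The right side of (\ref{A7}) tends to
$\ii(|J|+e_J^2)\ne0$, while the left side tends to zero. So there are no finite limits, and
$\ell=0$.

\emph{Step 3: Calogero--Moser motion.} From now on we use the variables $(\xi,t)$. Let
$z_1,\dots,z_n$ be the poles of $S$ in $\xi$. They are not real, they are different from all
$\bar z_k$, and $n\ge1$. Equation (\ref{A6}) becomes
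\begin{equation}\label{A8}
\dot z_j=2\ii\Bigl(\sum_k\frac1{z_j-\bar z_k}-\sum_{k\ne j}\frac1{z_j-z_k}\Bigr).
\end{equation}
We use two classical results. First, (\ref{A8}) and its complex conjugate imply
$\ddot z_j=8\sum_{k\ne j}(z_j-z_k)^{-3}$ \cite{clp,woj}. Second, for this system the matrix
\[
V_{jj}=\dot z_j,\qquad V_{jk}=\frac{2\ii}{z_j-z_k}\quad(j\ne k)
\]
has constant eigenvalues $v_1,\dots,v_n$, and the $z_j(t)$ are the eigenvalues of
$\operatorname{diag}(z_j(t_0))+(t-t_0)V(t_0)$ \cite{moser,op}.

Therefore $f^*=\prod(\xi-z_j)$ is a polynomial in $(\xi,t)$ of total degree $n$, with top part
$\prod(\xi-v_jt)$. In particular the $\dot z_j$ are bounded as $t\to\infty$. Put
$f=\prod(\xi-\bar z_j)=e^{U+\ii\theta}$. Then $L=b+2\theta_\xi$, and
\begin{gather}
\theta_t+U_{\xi\xi}=2\theta_\xi^2,\qquad
\sigma(|s|^2-\rho^2)=-\theta_t-2b\theta_\xi,\label{A9}\\
\ii\mathcal Ds+s_{\xi\xi}-4\ii\theta_\xi s_\xi+4\alpha\theta_\xi s=0,\qquad
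\mathcal D=\partial_t+2\alpha\partial_\xi .\label{A10}
\end{gather}
The first equation of (\ref{A9}) is (\ref{A8}) summed in partial fractions. The second is the LW
equation integrated from $\xi=\infty$, and (\ref{A10}) is the SW equation.

\emph{Step 4: $\delta(t)=\min_j|\im z_j|\to\infty$.} Otherwise some $\im x_j$ has a finite limit.
Each $x_k-\re x_j$ has a limit $r_k\in\mathbb C\cup\{\infty\}$. By (\ref{bc}),
$L(\re x_j+r,t)\to b$ for real $r$, so $\sum\ii e_k/(r-r_k)\equiv0$, summed over the finite $r_k$.
Hence the set $J$ of all $k$ with $r_k=r_j$ has $e_J=0$. Apply (\ref{A7}) with $x_*=x_j$. The $F_k$
and $\dot x_*$ are bounded, so the right side tends to $\ii|J|\ne0$. The left side tends to zero, a
contradiction.

\emph{Step 5: every real eigenvalue of $V$ is zero.} Fix a large $t$, and let $Vw=vw$ with $w\ne0$
and $v$ real. Let $a_j\neq0$ be the residue of $f/f^*$ at $z_j$, and put
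\[
u=\sum_j\frac{a_jw_j}{\xi-z_j},\qquad u_1=\sum_j\frac{w_j}{\xi-z_j}.
\]
The double poles of $u_\xi+(f/f^*)u_1$ cancel. By (\ref{A8}), its residue at $z_j$ is
$a_j(Vw)_j/(2\ii)$. So $u_\xi+(f/f^*)u_1=vu/(2\ii)$, and the derivative of $\phi=e^{\ii v\xi/2}u$
vanishes at every zero $\bar z_j$ of $f$.

It follows that the rational function $\phi^*\phi_\xi$ has no pole at $\bar z_j$. Since it equals
$(\phi^*\phi)_\xi-\phi^*_\xi\phi$, it has no residue at $z_j$ either. It is $O(\xi^{-2})$ at
infinity, so its integral over the real line is zero. In $L^2(\mathbb R)$ norms this gives
$|v|\,\|u\|\le2\|u_\xi\|$.

The span of the functions $1/(\xi-z_j)$ has the orthonormal Takenaka--Malmquist basis
\[
\varphi_j=\frac{\sqrt{|\im z_j|/\pi}}{\xi-z_j}\prod_l\frac{\xi-\bar z_l}{\xi-z_l},
\]
where the product is over those $l<j$ for which $z_l$ lies in the same half-plane as $z_j$. On the
real line $|\varphi_j'|\le2n|\varphi_j|/\delta$. Hence $\|u_\xi\|\le2n^{3/2}\|u\|/\delta$, and
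$|v|\le4n^{3/2}/\delta(t)$. By Step~4, $v=0$.

\emph{Step 6: every $v_j$ is a root of $C$.} Expand at $\xi=\infty$. Give $t^j\xi^{-k}$ the degree
$j-k$, and denote the part of degree $d$ by a superscript $(d)$. By Step~3, $\log f-n\log\xi$ has
degree at most $0$. The first equation of (\ref{A9}) gives $\theta^{(0)}_t=0$. Since $\theta^{(0)}$
is a series in $t/\xi$ without constant term, it vanishes. At the next degree,
$\Theta=\theta^{(-1)}$ satisfies
\begin{equation}\label{A11}
\Theta_t=\sum_j(\xi-v_jt)^{-2}.
\end{equation}
We claim that
\begin{equation}\label{A12}
\mathcal D^2(\partial_t+2b\partial_\xi)\Theta=8\sigma\alpha\rho^2\,\Theta_{\xi\xi\xi}.
\end{equation}

Let $\rho>0$. By (\ref{A10}) the limit of $s$ at $\xi=\infty$ is independent of $t$, and we may take
it to be $\rho$. Write $s=\rho\,e^{2\ii\theta+h}$ with $h=\sum_{k\ge1}h_k(t)\xi^{-k}$. Then
(\ref{A9}) and (\ref{A10}) give
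\begin{equation}\label{A13}
\ii\mathcal Dh+h_{\xi\xi}+h_\xi^2+2(\log f)_{\xi\xi}=0,\qquad
\sigma\rho^2(e^{2\re h}-1)=-\theta_t-2b\theta_\xi .
\end{equation}
By induction on $k$, the first equation shows that $h_k$ is a polynomial of degree less than $k$. So
$h$ has degree at most $-1$. The second equation gives $\re h^{(-1)}=0$ and
\[
2\sigma\rho^2\re h^{(-2)}=-(\partial_t+2b\partial_\xi)\Theta .
\]
The part of degree $-2$ of the first equation, and the imaginary part in degree $-3$, are
\[
\mathcal D\im h^{(-1)}=-2\Theta_t,\qquad
\mathcal D\re h^{(-2)}+\bigl(\im h^{(-1)}+2\Theta\bigr)_{\xi\xi}=0 .
\]
Applying $\mathcal D$ to the last equation and eliminating $h$ gives (\ref{A12}).

Let $\rho=0$. The same induction in (\ref{A10}) shows that $s$ has degree at most $-1$ and that
$\mathcal Ds^{(-1)}=0$. So $s^{(-1)}=s_1/(\xi-2\alpha t)$ with a constant $s_1$, and (\ref{A9}) gives
\begin{equation}\label{A14}
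\frac{\sigma|s_1|^2}{(\xi-2\alpha t)^2}=-(\partial_t+2b\partial_\xi)\Theta .
\end{equation}
This again implies (\ref{A12}).

Differentiate (\ref{A12}) in $t$ and insert (\ref{A11}). The result is
$\sum_jC(v_j)(\xi-v_jt)^{-5}=0$, so $C(v_j)=0$ for all $j$.

\emph{Step 7: conclusion.} Since $\Delta\le0$, all roots of $C$ are real. By Steps 5 and 6, all $v_j$
vanish and $C(0)=0$. Then (\ref{A11}) gives $\Theta=\eta/\xi+nt/\xi^2$ with a real constant $\eta$.

If $\rho>0$, then because $\Theta_{tt}=0$ and $C(0)=0$, equation (\ref{A12}) reduces to
$C'(0)\Theta_{t\xi\xi}=0$. Hence
\[
C(0)=8\alpha(\sigma\rho^2-b\alpha)=0,\qquad C'(0)=4\alpha(\alpha+2b)=0 .
\]
These equations are equivalent to (b) or (d).

If $\rho=0$, then (\ref{A14}) reads
\[
\frac{\sigma|s_1|^2}{(\xi-2\alpha t)^2}=\frac{2b\eta-n}{\xi^2}+\frac{4bnt}{\xi^3}.
\]
The right side is not zero, since $n\ge1$. Comparing poles gives $\alpha=0$ and then $b=0$. Finally
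$\sigma|s_1|^2=-n$, so $\sigma=-1$. This is case (c). $\square$

\end{document}
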